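\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\eps{\varepsilon}

\begin{document}

\title[A Short Proof for Ergodic Problems in $\R^m$]{A Short Proof of Existence and Uniqueness for Ergodic Viscous Hamilton-Jacobi Equations in $\R^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barles and Meireles on the ergodic problem for viscous Hamilton-Jacobi equations in $\R^m$ with a coercive right-hand side: (i) solutions exist exactly for $\lambda\leq\lambda^*$, (ii) the solution for $\lambda^*$ is unique up to a constant and bounded from below, (iii) no other solution is bounded from below. One explicit perturbation gives both assertions of (ii). One explicit truncation gives (iii), in the superquadratic and subquadratic cases together. In the subquadratic case we need only the weaker assumption of Arapostathis, Biswas and Caffarelli. Nothing is quoted except textbook facts on linear elliptic equations.
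\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\theta>1$ and let $f:\R^m\to\R$ be locally Lipschitz continuous. The {\em ergodic problem} asks for $\lambda\in\R$ and $\phi\in C^2(\R^m)$ such that
$$
(EP)_\lambda\qquad\qquad F[\phi]:=-\frac12\Delta\phi+\frac1\theta|D\phi|^\theta=f-\lambda\quad\text{in }\R^m .
$$
A subsolution (resp.\ supersolution) is a $C^2$ function for which $\leq$ (resp.\ $\geq$) holds, and the {\em critical value} is
$$
\lambda^*:=\sup\{\lambda\in\R:\ (EP)_\lambda\text{ has a subsolution}\}.
$$
We call $f$ {\em coercive} if $f(y)\to+\infty$ as $|y|\to+\infty$. Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{main}
Let $\theta>1$ and let $f\in W^{1,\infty}_{loc}(\R^m)$ be bounded from below.
\begin{itemize}
\item[(i)] $\lambda^*$ is finite, and $(EP)_\lambda$ has a solution if and only if $\lambda\leq\lambda^*$.
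\item[(ii)] If $f$ is coercive, the solution of $(EP)_{\lambda^*}$ is unique up to an additive constant, and it is bounded from below.
\item[(iii)] Let $f$ be coercive and, if $\theta<2$, assume that for some $\kappa>0$
\begin{equation}\tag{H}
|Df|\leq\kappa\big(1+|f|^{2-1/\theta}\big)\quad\text{a.e.\ in }\R^m.
\end{equation}
If $(EP)_\lambda$ has a solution which is bounded from below, then $\lambda=\lambda^*$. Hence such a solution is unique up to an additive constant.
\end{itemize}
\end{theorem}

This contains the main theorem of Barles and Meireles \cite{BM}. For $\theta<2$, their assumptions (H0)-(H1) give, for some $\alpha,f_0>0$,
$$
f_0^{-1}(1+|y|^\alpha)\leq f(y)\leq f_0(1+|y|^\alpha),\qquad |Df(y)|\leq f_0\big(1+|y|^{(\alpha-1)_+}\big).
$$
Thus $|Df|\leq 2f_0^2f$, and (H) holds. We do not decide whether (H) can be dropped from (iii).

For $f$ with power growth, results of this kind are due to Ichihara \cite{I11,I12}, whose arguments are partly probabilistic. The proof in \cite{BM} is analytic. It obtains a bounded from below solution from the state-constraint ergodic problems in balls studied in \cite{T10,BPT10}. Uniqueness then comes from two different comparison theorems in exterior domains. For $\theta\geq2$, one linearizes the equation satisfied by $-e^{-\phi}$. For $\theta<2$, one finds the exact growth of $\phi$ by a blow-up leading to an eikonal equation, and then compares with $\phi^q$.

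Arapostathis, Biswas and Caffarelli \cite{ABC} introduced (H). They take existence from \cite{BM}, and prove uniqueness through a linear program over infinitesimally invariant measures, which relies on the existence, regularity and uniqueness theory for such measures. Arapostathis, Biswas and Roychowdhury \cite{ABR} extended this method to systems. The result closest to our treatment of (ii) is due to Quaas and Rodr\'iguez-Paredes \cite{QR}. For $\theta\leq2$ and coercive $f$, they show that bounded from below subsolutions of $(EP)_{\lambda^*}$ differ by constants, using state constraints, a blow-up and the Strong Maximum Principle. For (iii) they appeal to \cite{BM,ABC}.

The proof below uses no state constraints, blow-up limits, exterior comparison theorems or invariant measures. It rests on two observations.
\begin{itemize}
\item A subsolution which is strict at one point can be modified, by an explicit formula, into a subsolution for a larger $\lambda$. So every subsolution of $(EP)_{\lambda^*}$ is a solution, and each half of (ii) follows in a few lines.
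\item An explicit truncation of the critical solution is a {\em bounded} subsolution, with $\lambda$ as close to $\lambda^*$ as we like. Comparing it with a bounded from below solution is elementary, and gives (iii).
\end{itemize}

Several ingredients are borrowed. The first observation is the nonlinear form of a familiar property of critical linear operators (see \cite{Pi}, and \cite{I13} for the analogy), and we prove it with a barrier of Hopf type. The exhaustion by balls and the multiplication of a subsolution by $t<1$ are used in \cite{BM}. Concave truncations are a standard device; in \cite{ABC} they are integrated against invariant measures. Ours is a stretched version of the exponential transformation of \cite{BM}, chosen so that the error is small pointwise for every $\theta>1$. The estimate of Lemma~\ref{ratio} and the scaling behind it come from \cite[Lemma~2.1]{ABC}; we prove it with a paraboloid barrier, as in \cite[Lemma~2.1]{ABR}. For equations with a zero-order term, uniqueness under a mere lower bound was studied by Alvarez \cite{Al}.

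Parts (i) and (ii) are proved in Section~\ref{Exist}, and part (iii) in Section~\ref{Uni}. Like the earlier proofs, ours needs two classical local results: a gradient bound, and solvability in a ball. They are quoted in \cite{BM}, and we prove them in Appendix~\ref{App}.

\section{General Existence Results and Properties of the Critical Value}\label{Exist}

We write $B_R=\{y:|y|<R\}$ and $\theta^*=\theta/(\theta-1)$. Three elementary properties of $F$ are used throughout. For $C^2$ functions $u,v$ and $0\leq t\leq1$,
\begin{gather}
F[u]\leq F[v]\quad\text{at any interior minimum point of }u-v,\label{touch}\\
F[tu+(1-t)v]\leq tF[u]+(1-t)F[v].\label{convex}
\end{gather}
In particular $F[tu]\leq tF[u]$. If $0<t<1$, then \eqref{convex} is strict wherever $Du\neq Dv$. Finally, if $\chi$ is $C^2$ and nondecreasing, then
\begin{equation}\label{chain}
F[\chi(u)]=\chi'F[u]-\frac{\chi'-(\chi')^\theta}{\theta}\,|Du|^\theta-\frac{\chi''}{2}\,|Du|^2,
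\end{equation}
where $\chi'$ and $\chi''$ are evaluated at $u$.

\subsection{Existence up to the critical value}

\begin{proof}[Proof of Theorem~\ref{main} (i)]
Constants are subsolutions for $\lambda=\inf f$, so $\lambda^*\geq\inf f$. (The rest of this proof does not use the lower bound on $f$.) Fix $\zeta\in C^1_c(\R^m)$ with $\zeta\geq0$, $\zeta\not\equiv0$. If $\psi$ is a subsolution of $(EP)_\lambda$, an integration by parts and Young's inequality give
$$
\int(f-\lambda)\zeta^{\theta^*}\geq\int\Big(\frac{\theta^*}{2}D\zeta\cdot\zeta^{\theta^*-1}D\psi+\frac1\theta\big|\zeta^{\theta^*-1}D\psi\big|^\theta\Big)\geq-\frac1{\theta^*}\int\Big|\frac{\theta^*}{2}D\zeta\Big|^{\theta^*}.
$$
Hence $\lambda^*<+\infty$. By definition, there is no solution for $\lambda>\lambda^*$.

Let $\lambda\leq\lambda^*$. For each $n\geq1$, $(EP)_{\lambda-1/n}$ has a subsolution. By Lemma~\ref{ball}, there is $\phi_n\in C^2(B_n)$ with $F[\phi_n]=f-\lambda+1/n$, and we may assume $\phi_n(0)=0$. By Lemma~\ref{bernstein}, the sequence $(D\phi_n)$ is locally bounded, and so is $(\Delta\phi_n)$ by the equation. The interior $W^{2,p}$ estimates, followed by the Schauder estimates, bound $(\phi_n)$ in $C^{2,1/2}_{loc}$. A subsequence converges in $C^2_{loc}$ to a solution of $(EP)_\lambda$.
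\end{proof}

\subsection{Critical subsolutions are solutions}

Here is the first of our two observations.

\begin{proposition}\label{rigid}
If $f$ is coercive, every subsolution of $(EP)_{\lambda^*}$ is a solution.
\end{proposition}

\begin{proof}
Set $g=f-\lambda^*$. Suppose that $F[\psi]\leq g$, with strict inequality at some point. After a translation, $F[\psi]<g$ on a ball $\bar B_r$. Choose $R>r$ such that $B_R$ contains the compact set $K=\{g\leq1\}$.

We first make the inequality strict in all of $B_R$. Let $M$ be a Lipschitz constant of $p\mapsto|p|^\theta/\theta$ on $\{|p|\leq1+\max_{\bar B_R}|D\psi|\}$. Let $d=(R^2-|y|^2)_+$ and $h=d^k$, where $k\geq3$ satisfies $2(k-1)r^2>mR^2+2MR^3$. Then $h\in C^2(\R^m)$ and
$$
\frac12\Delta h-M|Dh|=kd^{k-2}\big(2(k-1)|y|^2-md-2Md|y|\big)>0\quad\text{for }r\leq|y|<R .
$$
For small $\eps>0$, the function $u=\psi+\eps h$ satisfies
$$
F[u]\leq F[\psi]-\eps\Big(\frac12\Delta h-M|Dh|\Big)\quad\text{in }\R^m,
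$$
and $F[u]<g$ on $\bar B_r$. Therefore $F[u]<g$ in $B_R$ and $F[u]\leq g$ in $\R^m$.

Now take $t<1$ so close to $1$ that $\max_K(tF[u]-g)<0$. Outside $K$ we have $tF[u]-g\leq-(1-t)g\leq-(1-t)$. Thus $F[tu]\leq tF[u]\leq g-\delta$ in $\R^m$ for some $\delta>0$, which contradicts the definition of $\lambda^*$.
\end{proof}

\subsection{The critical solution is unique and bounded from below}

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
If $\phi$ and $\psi$ solve $(EP)_{\lambda^*}$, then $(\phi+\psi)/2$ is a subsolution by \eqref{convex}, hence a solution by Proposition~\ref{rigid}. So equality holds in \eqref{convex}, and $D\phi\equiv D\psi$.

Next, let $g=f-\lambda^*$ and add a constant to $\phi$ so that $\phi\geq0$ on the compact set $\{g\leq0\}$. Take a convex $\chi\in C^2(\R)$ with $\chi'=0$ on $(-\infty,-1]$ and $\chi'=1$ on $[0,+\infty)$. By \eqref{chain},
$$
F[\chi(\phi)]\leq\chi'(\phi)\,g\leq g\quad\text{in }\R^m.
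$$
By Proposition~\ref{rigid}, these are equalities. So $\chi'(\phi)=1$ wherever $g>0$, and $\phi>-1$ in $\R^m$.
\end{proof}

\section{Uniqueness of Bounded from Below Solutions}\label{Uni}

In this section, $f$ satisfies the assumptions of Theorem~\ref{main} (iii) and $\phi$ is the solution of $(EP)_{\lambda^*}$. Adding constants to $f$ and $\phi$, we assume that
$$
f\geq1\quad\text{and}\quad\phi\geq1 .
$$
With a new constant $\kappa$, (H) then reads $|Df|\leq\kappa f^{1+1/\theta^*}$.

\subsection{An estimate for the subquadratic case}

The following lemma is the only place where (H) is used. It is not needed when $\theta\geq2$.

\begin{lemma}\label{ratio}
If {\rm(H)} holds, there is a constant $C$ such that $|D\phi|^2\leq C\phi f$ in $\R^m$.
\end{lemma}

\begin{proof}
By continuity, it is enough to consider points $y$ with $|y|$ large. By (H), the function $r=f^{-1/\theta^*}$ is $\kappa$-Lipschitz. Set $\rho=r(y)/(2\kappa)$. On $y+\bar B_\rho$ we have $\kappa\rho\leq r\leq3\kappa\rho$, and therefore
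$$
(3\kappa)^{-\theta^*}\leq\rho^{\theta^*}f\leq\kappa^{-\theta^*},\qquad\rho^{\theta^*+1}|Df|\leq\kappa^{-\theta^*}.
$$
The function $u(z)=\rho^{\theta^*-2}\phi(y+\rho z)$ solves
$$
F[u]=g:=\rho^{\theta^*}\big(f(y+\rho\,\cdot)-\lambda^*\big)\quad\text{in }\bar B_1.
$$
Since $\rho\to0$ as $|y|\to+\infty$, for large $|y|$ we have $A^{-1}\leq g\leq A$ and $|Dg|\leq A$, with $A$ independent of $y$. Lemma~\ref{bernstein} gives $|Du(0)|\leq C_1$, with $C_1$ independent of $y$.

Fix $c>0$ such that $cm+(2c)^\theta<A^{-1}$. Then $q(z)=c(1-|z|^2)$ satisfies $F[q]<F[u]$ in $B_1$. By \eqref{touch}, the minimum of $u-q$ over $\bar B_1$ is attained on $\partial B_1$, where $u-q>0$. So $u(0)\geq c$, and
$$
\frac{|D\phi(y)|^2}{\phi(y)f(y)}=(2\kappa)^{\theta^*}\,\frac{|Du(0)|^2}{u(0)}\leq(2\kappa)^{\theta^*}\,\frac{C_1^2}{c}.
$$
This is the desired bound.
\end{proof}

\subsection{Bounded subsolutions}

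We come to the second observation.

\begin{proposition}\label{trunc}
For every $t\in(1/e,1)$, $(EP)_{t\lambda^*}$ has a bounded subsolution.
\end{proposition}

\begin{proof}
Write $t=e^{-\sigma}$ with $0<\sigma<1$. For $0<\eps<1$, set
$$
\chi(s)=\int_1^se^{-\sigma\tau^\eps}\,d\tau .
$$
On $[1,+\infty)$, the function $\chi$ is bounded, $0<\chi'\leq t$, and $\chi'\to t$ locally uniformly as $\eps\to0$. Since $xe^{-x}\leq1$, we also have
\begin{equation}\label{second}
-\chi''(s)=\frac\eps s\,\sigma s^\eps e^{-\sigma s^\eps}\leq\eps\min\Big(\chi'(s),\frac1s\Big)\quad\text{for }s\geq1.
\end{equation}
We show that $\chi(\phi)$ is the required subsolution if $\eps$ is small. By \eqref{chain},
$$
F[\chi(\phi)]\leq\chi'(\phi)(f-\lambda^*)+E,\qquad E:=-\frac{\chi''(\phi)}2|D\phi|^2-\frac{1-t^{\theta-1}}\theta\,\chi'(\phi)|D\phi|^\theta .
$$
\begin{itemize}
\item If $\theta\geq2$, the first bound in \eqref{second} and $|D\phi|^2\leq1+|D\phi|^\theta$ give $E\leq\eps/2$, provided that $\eps/2\leq(1-t^{\theta-1})/\theta$.
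\item If $\theta<2$, the second bound in \eqref{second} and Lemma~\ref{ratio} give $E\leq\eps|D\phi|^2/\phi\leq C\eps f$.
\end{itemize}
In both cases $E\leq C\eps f$, with $C$ independent of $\eps$.

On $\{f\geq\lambda^*\}$ we have $\chi'(\phi)(f-\lambda^*)\leq t(f-\lambda^*)$. On the compact set $\{f\leq\lambda^*\}$, $\chi'(\phi)\to t$ uniformly, so the same inequality holds up to a constant $\delta_\eps\geq0$ which tends to $0$ with $\eps$. Since $f\geq1$, we obtain
$$
F[\chi(\phi)]\leq t(f-\lambda^*)+(\delta_\eps+C\eps)f\leq f-t\lambda^*
$$
as soon as $\delta_\eps+C\eps\leq1-t$.
\end{proof}

\subsection{Uniqueness}

For bounded subsolutions, infinity causes no difficulty.

\begin{lemma}\label{compare}
Let $u$ be a bounded subsolution of $(EP)_\mu$, and let $v$ be a supersolution of $(EP)_\lambda$ which is bounded from below. Then $\mu\leq\lambda$.
\end{lemma}

\begin{proof}
The function $\ell(y)=-(1+|y|^2)^{1/2}$ satisfies $F[\ell]\leq m+1$. For $0<s<1$, the function $v-su-(1-s)\ell$ is coercive, so it has a minimum point. At this point, \eqref{touch} and \eqref{convex} give
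$$
f-\lambda\leq s(f-\mu)+(1-s)(m+1).
$$
Since $f\geq0$, we get $s\mu\leq\lambda+(1-s)(m+1)$. Now let $s\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (iii)]
Suppose that $(EP)_\lambda$ has a solution which is bounded from below. By Proposition~\ref{trunc} and Lemma~\ref{compare}, $t\lambda^*\leq\lambda$ for all $t\in(1/e,1)$. Hence $\lambda^*\leq\lambda$. The opposite inequality holds by the definition of $\lambda^*$, and uniqueness follows from (ii).
\end{proof}

The same two results describe the critical value from both sides. The second formula below is obtained for systems in \cite{ABR}, by means of invariant measures.

\begin{corollary}
Under the assumptions of Theorem~\ref{main} (iii),
\begin{align*}
\lambda^*&=\sup\{\lambda:\ (EP)_\lambda\text{ has a bounded subsolution}\}\\
&=\min\{\lambda:\ (EP)_\lambda\text{ has a supersolution bounded from below}\}.
\end{align*}
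\end{corollary}

\appendix

\section{Gradient Estimate and Solvability in a Ball}\label{App}

The two lemmas of this appendix are classical, and so are the methods of proof (Bernstein's method and the continuity method); see \cite{Li,LL,I12}.

Let $B$ be an open ball and $m<p<+\infty$. Besides the interior $W^{2,p}$ and Schauder theory for the Laplacian, we use the following facts from \cite[Chapter~7 and Theorems~9.1, 9.15]{GT}. The space $W^{2,p}(B)$ embeds in $C^{1,1-m/p}(\bar B)$, hence compactly in $C^1(\bar B)$. If $b$ is a bounded vector field, then $L=-\frac12\Delta+b\cdot D$ is an isomorphism from $X:=W^{2,p}(B)\cap W^{1,p}_0(B)$ onto $L^p(B)$. Moreover, if $z\in X$ and $Lz\leq0$, then $z\leq0$.

\begin{lemma}\label{bernstein}
Let $u\in C^2(B)\cap C^1(\bar B)$ solve $F[u]=g$ in $B$, where $g$ is Lipschitz and $|g|,|Dg|\leq A$. There is $C$, depending only on $m,\theta,A$, such that
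\begin{itemize}
\item[(a)] $\max_{\bar B}|Du|\leq C+\max_{\partial B}|Du|$;
\item[(b)] if $B=B_1$, then $|Du(0)|\leq C$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\eta=1$ for (a) and $\eta=1-|y|^2$ for (b). It suffices to bound the maximum $Z$ of $\eta|Du|^{\theta-1}$ over $\bar B$ when it is attained at an interior point $y_0$. We may assume that $P:=|Du(y_0)|\geq1$.

Since $\Delta u=\frac2\theta|Du|^\theta-2g$ is locally Lipschitz, $u\in W^{3,p}_{loc}(B)$. Set $w=|Du|^2$. Using $|D^2u|^2\geq(\Delta u)^2/m$, we find that, a.e.\ near $y_0$,
\begin{align*}
\frac12\Delta w&=|D^2u|^2+Du\cdot D\Delta u\\
&\geq Q:=\frac4m\Big(\frac1\theta|Du|^\theta-g\Big)^2-|Du|^{\theta-1}|Dw|-2A|Du| .
\end{align*}
The smooth function $\omega=P^2(\eta(y_0)/\eta)^{2/(\theta-1)}$ touches $w$ from above at $y_0$. Hence $Dw=D\omega$ and $Q\leq\frac12\Delta\omega$ at $y_0$. Indeed, $Q$ is continuous, so if this inequality failed, $w-\omega$ would be strictly subharmonic near its maximum point $y_0$, against the mean value inequality.

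At $y_0$ we have $|D\omega|\leq CP^2/\eta$ and $\Delta\omega\leq CP^2/\eta^2$. Since $P\geq1\geq\eta$, it follows that
$$
P^{2\theta}\leq C\big(P^{\theta+1}/\eta+P^2/\eta^2\big).
$$
Multiplying by $\eta^2/P^2$ gives $Z^2\leq C(Z+1)$, which bounds $Z$.
\end{proof}

\begin{lemma}\label{ball}
Let $g$ be Lipschitz on $\bar B$, and suppose that $F[\psi]\leq g$ for some $\psi\in C^2(\bar B)$. Then $F[u]=g$ has a solution $u\in C^2(B)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $s\in[0,1]$ for which $F[u]=sg$ has a solution $u\in s\psi+X$. Such a solution has a H\"older continuous Laplacian, so it belongs to $C^2(B)$. Clearly $0\in S$, and we must show that $1\in S$.

The map $(s,z)\mapsto F[s\psi+z]-sg$ is $C^1$ from $\R\times X$ to $L^p(B)$. Its derivative in $z$ is the isomorphism $L$ with $b=|Du|^{\theta-2}Du$, where $u=s\psi+z$. By the Implicit Function Theorem, $S$ is open in $[0,1]$.

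Let $h\in\psi+X$ solve $-\frac12\Delta h=g$, and let $u$ be a solution for some $s\in S$. By convexity, $L(s\psi-u)\leq F[s\psi]-F[u]\leq0$. Also $-\frac12\Delta(u-sh)\leq0$. Hence $s\psi\leq u\leq sh$. These three functions belong to $C^1(\bar B)$ and agree on $\partial B$, so $|Du|$ is bounded on $\partial B$ independently of $s$. By Lemma~\ref{bernstein} (a), the same is true in $\bar B$. The equation then bounds $\Delta u$, so these solutions are bounded in $W^{2,p}(B)$ and relatively compact in $C^1(\bar B)$. Thus $S$ is closed, and $S=[0,1]$.
\end{proof}

\end{document}
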